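\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\larrow}{\longleftarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cohom}{\mathfrak{Cohom}}
\DeclareMathOperator{\fHom}{\mathfrak{Hom}}

\newcommand{\Qcoh}{{\operatorname{\mathsf{--Qcoh}}}}
\newcommand{\Lcth}{{\operatorname{\mathsf{--Lcth}}}}
\newcommand{\red}{{\operatorname{\mathsf{-red}}}}
\newcommand{\dlct}{{\operatorname{\mathsf{-lct}}}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\rop}{\mathrm{op}}

\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
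\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\g}{\mathfrak g}

\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\boR}{\mathbb R}
\newcommand{\boL}{\mathbb L}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
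\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the $\cD$-$\Omega$ quadrality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Let $\cA$ be the enveloping algebra and $\cB$ the Chevalley--Eilenberg
curved DG-algebra of a finite locally free twisted Lie algebroid on
a quasi-compact semi-separated scheme.
 Positselski's quadrality theorem puts four categories into
a commutative square of equivalences: the derived categories of
quasi-coherent and of locally contraherent $\cA$-modules, and
the reduced coderived and contraderived categories of curved
DG-modules over~$\cB$.
 We give a short self-contained proof in the original generality.
 It rests on two exact \v Cech-type functors and two Koszul computations
with bimodules, and makes no use of cotorsion pairs, antilocality,
thick resolutions, or exact DG-categories.
 As a by-product, the duality on the contra side holds over an arbitrary
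scheme, provided that the rank of the Lie algebroid is bounded.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 The de~Rham complex of a $\cD$-module is a DG-module over the algebra
of differential forms.
 The \emph{$\cD$-$\Omega$ duality}, a form of Koszul duality first
studied by Kapranov~\cite{Kap} and
Beilinson--Drinfeld~\cite[Section~7.2]{BD}, says that this DG-module
remembers the $\cD$-module, once the weak equivalences of DG-modules are
chosen correctly.
 Positselski~\cite[Appendix~B]{Pkoszul} showed that on a smooth variety
the correct choice gives the \emph{coderived} category, and that on
an affine variety one can also use the \emph{contraderived} category.
 He extended the affine theory to singular base rings and Lie
algebroids in~\cite{Prel}.

 Contraderived categories need exact infinite products.
 Over a nonaffine scheme they are therefore built from \emph{contraherent
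cosheaves}~\cite{Pcosh} instead of quasi-coherent sheaves.
 This was carried out in~\cite{Pdomc}, whose main result is
the \emph{quadrality theorem}~\cite[Theorem~14.18]{Pdomc}.
 Let $X$ be a quasi-compact semi-separated scheme, $\bW$ an open covering
of $X$, and $(\g,\widetilde\g)$ a finite locally free twisted Lie
algebroid on~$X$.
 Write $\cA$ for its enveloping algebra and $\cB$ for its
Chevalley--Eilenberg curved DG-algebra (CDG-algebra).
 The theorem provides a commutative square of triangulated equivalences
$$
 \xymatrix{
  \sD(\cA\Qcoh) \ar@{=}[r] \ar@{=}[d]
  & \sD^\co_{X\red}(\cB\Qcoh) \ar@{=}[d] \\
  \sD(\cA\Lcth_\bW) \ar@{=}[r] & \sD^\ctr_{X\red}(\cB\Lcth_\bW)
 }
$$
whose rows are Koszul dualities and whose columns are
\emph{co-contra correspondences}.
 For the vector fields along the fibers of a smooth morphism
$X\rarrow T$, the algebra $\cA$ consists of the crystalline differential
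operators and $\cB$ is the relative de~Rham complex.

 The proof in~\cite{Pdomc}, the only one known to us, is long.
 For the left column it builds complete cotorsion pairs of sheaves and
cosheaves of $\cA$-modules, using very flaprojective modules, and proves
antilocality theorems for them.
 For the right column and the lower row it develops a theory of thick
modules over exterior algebras and applies resolution theorems for exact
DG-categories.
 The upper row is derived from a duality for right modules by means of
a conversion functor.

 The proof below needs none of this.
 Its inputs are Rinehart's Poincar\'e--Birkhoff--Witt theorem,
the exactness of Koszul complexes and of \v Cech complexes on affine
schemes, and the formalism of Verdier quotients.
 We refer to~\cite{Pdomc} only for definitions and comparisons.

 Section~\ref{prelim-secn} fixes the setting.
 Section~\ref{naive-secn} treats the left column.
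 The underived co-contra functors are mutually inverse on finite direct
sums of direct images of contraadjusted modules from affine open
subschemes.
 The \v Cech resolution of a cosheaf has terms of this kind.
 We obtain a similar finite coresolution of a sheaf by embedding
the modules in its \v Cech complex into their double character modules.
 Both constructions are exact functors, and it follows quickly that
acyclic complexes correspond to acyclic complexes.

 Section~\ref{duality-secn} treats the two rows together.
 On both sides, the adjunction morphisms on CDG-modules come from one map
of bimodules $\cB\rarrow\End_{\cA^\rop}(\cB\ot_{\cO_X}\cA)$, and we show
that its cokernel is filtered by contractible bimodules.
 In~\cite[Section~13.6]{Pdomc} it is the contraherent CDG-module that
gets filtered, which is why a thick resolution has to be taken first.
 Filtering the bimodule removes that step, and with it the assumptions
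on the scheme.

 Section~\ref{quadrality-secn} deduces the right column and
the commutativity.
 The main result is Theorem~\ref{main-theorem}.
 At the end we also prove its locally cotorsion
version~\cite[Theorem~14.21]{Pdomc}, for which three more facts about
modules over a ring are quoted.
 The results of~\cite{Pdomc} on right modules, semiderived categories,
and Becker's categories are not discussed.

 Several ingredients are borrowed.
 All the categories and functors in the theorem are Positselski's, and so
are Lemmas~\ref{cta-lemma} and~\ref{affine-lemma} and the \v Cech
resolution of a cosheaf~\cite{Pcosh,Pdomc}.
 Lemma~\ref{T-lemma} is a two-sided form of Rinehart's
resolution~\cite[Section~4]{Rin}.
 The way contractible quotients are produced in Lemma~\ref{E-lemma}, from
a filtration which the differential raises by one, is known
from~\cite[Lemma~9.12]{Pksurv}.
 The first two steps in the proof of Theorem~\ref{duality-theorem} are as
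in~\cite[Section~13]{Pdomc}.
 The idea of testing an induced CDG-module by its reduction modulo
$\cB^{>0}$ is taken from~\cite[Sections~11--12]{Pdomc}, where it is
applied to the thick modules that originate in~\cite{Ryb}.

\Section{Preliminaries} \label{prelim-secn}

 Modules are left modules unless otherwise stated.
 Homogeneous maps and commutators follow the Koszul sign rule.

\subsection{Contraadjusted modules}
 A module $P$ over a commutative ring $R$ is \emph{contraadjusted} if
$\Ext^1_R(\cO(V),P)=0$ for all affine open subschemes $V\subset\Spec R$.
 A graded module is contraadjusted if all its components are.

\begin{lem} \label{ext-lemma}
 Let $C$ and $R$ be associative rings, $E$ a $C$-$R$-bimodule,
$P$ a $C$-module, and $S$ a flat $R$-module.
 If\/ $\Ext^1_C(E\ot_RS,P)=0$, then\/ $\Ext^1_R(S,\Hom_C(E,P))=0$.
 The same holds for graded $C$, $E$, and $P$, with\/ $\Hom$ and\/ $\Ext$
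taken in all degrees.
\end{lem}

\begin{proof}
 Choose an exact sequence $0\rarrow L'\rarrow L\rarrow S\rarrow0$ with
$L$ free.
 It stays exact after applying $E\ot_R{-}$.
 So the map $\Hom_C(E\ot_RL,P)\rarrow\Hom_C(E\ot_RL',P)$ is surjective,
and this is the map $\Hom_R(L,\Hom_C(E,P))\rarrow\Hom_R(L',\Hom_C(E,P))$.
\end{proof}

\begin{lem} \label{cta-lemma}
 Let $V=\Spec S$ be an affine open subscheme of\/ $U=\Spec R$. \par
\textup{(a)} Contraadjusted $R$-modules are closed under extensions,
products, and quotients.
 The functor\/ $\Hom_R(S,{-})$ takes exact complexes of contraadjusted
$R$-modules, bounded or not, to exact complexes. \par
\textup{(b)} Restriction of scalars from $S$ to $R$ and the functor\/
$\Hom_R(S,{-})$ from $R$-modules to $S$-modules preserve
contraadjustedness. \par
\textup{(c)} The character module $N^+=\Hom_\boZ(N,\boQ/\boZ)$ of
any $R$-module $N$ is contraadjusted. \par
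\textup{(d)} If $P$ is a contraadjusted $R$-module, then\/
$\Hom_R({-},P)$ preserves the exactness of the augmented \v Cech complex
of\/ $\cO$ for any finite affine open covering of\/~$U$.
\end{lem}

\begin{proof}
 (a) The $R$-module $R[f^{-1}]=R[t]/(1-ft)$ has projective dimension at
most~$1$, and this bound passes to kernels of surjections.
 Cover $V$ by finitely many principal open subschemes of $U$ and move
along the \v Cech complex from right to left.
 This shows that $S$ has projective dimension at most~$1$, which gives
closedness under quotients.
 In particular, the cocycles of an exact complex of contraadjusted
modules are contraadjusted.
 The rest is clear.

 (b), (c) Apply Lemma~\ref{ext-lemma} to $S$ as an $S$-$R$-bimodule,
to $S$ as an $R$-$S$-bimodule, and to $N$ as a $\boZ$-$R$-bimodule.

 (d) The functors $\Ext_R^i({-},P)$, $i>0$, vanish on the terms of this
finite exact complex.
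 By descending induction they vanish on its cocycles.
\end{proof}

\subsection{Twisted Lie algebroids}
 From now on, $(X,\cO)$ is a scheme with an open covering $\bW$, and
$\bU$ is the set of affine open subschemes contained in a member
of~$\bW$.
 We fix a \emph{twisted Lie algebroid}, that is, an exact sequence of
quasi-coherent sheaves
$0\rarrow\cO\rarrow\widetilde\g\rarrow\g\rarrow0$ in which
$\widetilde\g\rarrow\g$ is a morphism of Lie algebroids over $\boZ$ and
the image $z$ of $1\in\cO$ is central in~$\widetilde\g$.
 The sheaf $\g$ is assumed to be finite locally free of bounded rank.
 When $U\in\bU$ is fixed, we put $R=\cO(U)$, \ $A=\cA(U)$, \
$B=\cB(U)$, etc., and write $\g$ for~$\g(U)$.

 The \emph{enveloping algebra} $A$ is the quotient of the universal
enveloping ring of $(R,\widetilde\g)$ by the ideal generated by
the central element $z-1$.
 Rinehart's theorem~\cite[Theorem~3.1]{Rin} says that, for a Lie
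algebroid $(R,L)$ with $L$ projective over $R$, the associated graded
ring of the universal enveloping ring is $\Sym_R(L)$.
 The symbol of $z-1$ is the nonzerodivisor
$z\in\Sym_R(\widetilde\g)\simeq\Sym_R(\g)[z]$.
 So $A$ has an exhaustive filtration $R=A_0\subset A_1\subset\dotsb$ with
$\gr A=\Sym_R(\g)$.
 It follows that $A$ is a projective $R$-module on either side, and that
\begin{equation} \label{qcoh-formula}
 \cO(V)\ot_{\cO(U)}\cA(U)\simeq\cA(V)\simeq\cA(U)\ot_{\cO(U)}\cO(V)
 \quad\text{for $V\subset U$ in $\bU$}.
\end{equation}

 The \emph{Chevalley--Eilenberg algebra} is the algebra
$\cB=\bigwedge(\g^\vee)$ of alternating forms on~$\g$.
 It carries the odd derivation $d$ given on $r\in\cB^0$ and
$\xi\in\cB^1$ by
$$
 dr(v)=v(r), \qquad d\xi(v,w)=v(\xi(w))-w(\xi(v))-\xi([v,w]).
$$
 The $R$-linear sections $\sigma\colon\g\rarrow\widetilde\g$ over $U$
form a torsor under~$B^1$.
 The \emph{curvature} of $\sigma$ is the form $h_\sigma\in B^2$ given by
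$h_\sigma(v,w)=[\sigma v,\sigma w]-\sigma[v,w]$.

 A \emph{CDG-module} over $B$ is a graded $B$-module with additive maps
$d_\sigma$ of degree~$1$, one for each $\sigma$, such that
$$
 d_\sigma(bx)=(db)x+(-1)^{|b|}b\,d_\sigma x, \qquad
 d_\sigma^2x=h_\sigma x, \qquad d_{\sigma+\xi}\,x=d_\sigma x+\xi x.
$$
 Any one $d_\sigma$ satisfying the first two equations determines such
a family.
 Choosing one $\sigma$ for every $U$ thus gives the formulation
of~\cite[Sections~6.4 and~9.8]{Pdomc}.
 For right CDG-modules, the Leibniz rule is written on the right, and
$h_\sigma x$ and $\xi x$ are replaced by $-xh_\sigma$ and
$-(-1)^{|x|}x\xi$.
 For bimodules, the terms from both sides are present.
 A CDG-module over $R$ or $A$ simply means a complex of modules.
 Tensor products and $\Hom$ carry the usual differentials.

\subsection{Sheaves and cosheaves}
 Let $\cC$ be one of $\cO$, $\cA$, and~$\cB$.
 All three satisfy~\eqref{qcoh-formula}.
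 For $V\subset U$ in $\bU$, a CDG-module over $\cC(V)$ is also
a CDG-module over $\cC(U)$, with $d_\sigma=d_{\sigma|_V}$.
 The left and right adjoints of this restriction of scalars take $N$ to
\begin{align*}
 \cC(V)\ot_{\cC(U)}N&=\cO(V)\ot_{\cO(U)}N, \\
 \Hom_{\cC(U)}(\cC(V),N)&=\Hom_{\cO(U)}(\cO(V),N).
\end{align*}

 We describe sheaves and cosheaves by their values on the base $\bU$,
as in~\cite[Section~2.2]{Pdomc}.
 A \emph{quasi-coherent CDG-module} $\M$ over $\cC$ is a family of
CDG-modules $\M(U)$ over $\cC(U)$, \ $U\in\bU$, with transitive closed
morphisms $\M(U)\rarrow\M(V)$ that induce isomorphisms
$\cO(V)\ot_{\cO(U)}\M(U)\simeq\M(V)$.
 A \emph{$\bW$-locally contraherent CDG-module} $\gP$ is a family of
CDG-modules $\gP[U]$ with transitive closed morphisms
$\gP[V]\rarrow\gP[U]$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the induced maps $\gP[V]\rarrow\Hom_{\cO(U)}(\cO(V),\gP[U])$ are
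isomorphisms;
\item the graded $\cO(U)$-modules $\gP[U]$ are contraadjusted.
\end{enumerate}
 Morphisms are compatible families of homogeneous $\cC(U)$-linear maps.
 We denote the two resulting DG-categories by $\cC\Qcoh$ and
$\cC\Lcth_\bW$, and call their objects sheaves and cosheaves for short.
 Shifts, cones, short exact sequences, colimits of sheaves, and products
of cosheaves are all defined over each $U$ separately.

\subsection{Derived categories and derived functors}
\label{derived-subsecn}
 A complex of sheaves or cosheaves is \emph{acyclic} if it is exact over
every $U\in\bU$.
 By Lemma~\ref{cta-lemma}(a), the cocycles of an acyclic complex of
cosheaves satisfy (i) and~(ii), so this agrees with acyclicity in
the exact category of cosheaves.
 The derived categories $\sD(\cA\Qcoh)$ and $\sD(\cA\Lcth_\bW)$ are
the quotients of the homotopy categories by the acyclic complexes.

 The \emph{coacyclic} objects form the smallest triangulated subcategory
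of the homotopy category of $\cB\Qcoh$ that contains the totalizations of
short exact sequences and is closed under direct sums.
 The \emph{contraacyclic} objects of $\cB\Lcth_\bW$ are defined in
the same way with products.
 So, if two terms of a short exact sequence are coacyclic or
contraacyclic, then so is the third.
 A CDG-module annihilated by $\cB^{>0}$ is called \emph{trivial}; it is
the same thing as a complex over~$\cO$.
 The \emph{reduced coderived category} $\sD^\co_{X\red}(\cB\Qcoh)$ is
the quotient of the homotopy category by the thick subcategory generated
by the coacyclic and the acyclic trivial CDG-modules.
 The \emph{reduced contraderived category}
$\sD^\ctr_{X\red}(\cB\Lcth_\bW)$ is defined likewise, using
the contraacyclic CDG-modules~\cite[Sections~11.5 and~11.7]{Pdomc}.

 In each of the four cases, we call an object \emph{null} if it vanishes
in the quotient category.
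 A \emph{weak equivalence} is a closed morphism with a null cone.

 Derived functors have their usual meaning.
 Let $\sH$ be one of these homotopy categories, and let $\Theta$ be
a triangulated functor defined on a full triangulated subcategory
$\sH'\subset\sH$.
 Suppose that $\sS\subset\sH'$ is a full triangulated subcategory such
that every object of $\sH$ has a weak equivalence to an object of $\sS$,
and $\Theta$ annihilates the null objects of~$\sS$.
 Then the quotients of $\sS$, $\sH'$, and $\sH$ by their null objects
are equivalent, and the functor induced by $\Theta$ on the first quotient
is the right derived functor~$\boR\Theta$.
 It has a universal property, so it does not depend on~$\sS$
\,\cite[Proposition~10.2.7 and Section~10.3]{KS}.
 Weak equivalences in the opposite direction give the left derived
functor~$\boL\Theta$.

\Section{Co-Contra Correspondence for $\cA$-Modules} \label{naive-secn}

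 In this section $X$ is quasi-compact and semi-separated.
 In particular, $\bU$ is closed under pairwise intersections.

\subsection{The two functors}
 For $U\in\bU$ and a CDG-module $N$ over $\cC(U)$, define
$$
 (j_{U*}N)(V)=\cC(U\cap V)\ot_{\cC(U)}N, \qquad
 (j_{U!}N)[V]=\Hom_{\cC(U)}(\cC(U\cap V),N).
$$
 By~\eqref{qcoh-formula}, the family $j_{U*}N$ is quasi-coherent and
the family $j_{U!}N$ satisfies~(i).
 If $N$ is contraadjusted over $\cO(U)$, then $j_{U!}N$ satisfies~(ii) by
Lemma~\ref{cta-lemma}(b).
 For a quasi-coherent $\M$ and a family $\gP$ satisfying~(i), evaluation
at $U$ gives isomorphisms of complexes
\begin{equation} \label{j-adjunctions}
\begin{aligned}
 \Hom(\M,j_{U*}N)&=\Hom_{\cC(U)}(\M(U),N), \\
 \Hom(j_{U!}N,\gP)&=\Hom_{\cC(U)}(N,\gP[U]).
\end{aligned}
\end{equation}
 The first is familiar.
 For the second, a map $N\rarrow\gP[U]$ has a unique extension to
$U\cap V$ by~(i), and then to $V$ because
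$(j_{U!}N)[U\cap V]=(j_{U!}N)[V]$.
 It follows from~\eqref{j-adjunctions} that $j_{U*}$ and $j_{U!}$ are
fully faithful, and that
\begin{equation} \label{j-transitive}
 j_{U*}N=j_{V*}N, \quad j_{U!}N=j_{V!}N
 \quad\text{if $V\subset U$ and $N$ is a module over $\cC(V)$}.
\end{equation}

 The \emph{contratensor product} $\Phi=\cC\ocn_\cC{-}$ and
the \emph{contraherent Hom} $\Psi=\fHom_\cC(\cC,{-})$
of~\cite[Sections~5.5, 5.7, and~12.1]{Pdomc} are the DG-functors
$$
 \Phi\gP=\varinjlim\nolimits_{U\in\bU}j_{U*}\gP[U], \qquad
 (\Psi\M)[U]=\Hom(j_{U*}\cC(U),\M).
$$
 The transition maps in the colimit are given by~\eqref{j-transitive},
and $j_{U*}\cC(U)$ is viewed as a CDG-bimodule over $\cC$ and~$\cC(U)$.
 Since $j_{U*}N=j_{U*}\cC(U)\ot_{\cC(U)}N$, we have
\begin{equation} \label{Psi-adjunction}
 \Hom(j_{U*}N,\M)=\Hom_{\cC(U)}(N,(\Psi\M)[U]).
\end{equation}
 Passing to right adjoints in the first equation
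of~\eqref{j-transitive}, we see that $\Psi\M$ satisfies~(i).
 Passing to the limit over $U$ in~\eqref{Psi-adjunction}, we get
an adjunction $\Hom(\Phi\gP,\M)=\Hom(\gP,\Psi\M)$.
 As a functor to $\cC\Lcth_\bW$, the functor $\Psi$ is defined on
those $\M$ for which $\Psi\M$ satisfies~(ii).

\begin{lem} \label{affine-lemma}
 There are natural isomorphisms\/ $\Phi j_{U!}N\simeq j_{U*}N$ and\/
$\Psi j_{U*}N\simeq j_{U!}N$.
 The adjunction unit at $j_{U!}N$ and the counit at $j_{U*}N$ are
invertible.
\end{lem}

\begin{proof}
 By~\eqref{j-adjunctions} and~\eqref{Psi-adjunction}, both
$\Phi j_{U!}N$ and $j_{U*}N$ corepresent the functor
$\M\longmapsto\Hom_{\cC(U)}(N,(\Psi\M)[U])$.
 By~\eqref{j-adjunctions} again,
$$
 (\Psi j_{U*}N)[V]=\Hom(j_{V*}\cC(V),j_{U*}N)
 =\Hom_{\cC(U)}(\cC(U\cap V),N)=(j_{U!}N)[V].
$$
 Under these isomorphisms the unit becomes an endomorphism of $j_{U!}N$
that is the identity over $U$, hence everywhere.
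 The counit is then invertible by the triangle identity.
\end{proof}

\subsection{Standard objects}
 All of the above applies equally to graded or ungraded modules without
a differential, and commutes with forgetting the differential.
 We call such a module \emph{$U$-standard} if it is isomorphic to
$j_{U*}N$ or $j_{U!}N$ with $N$ contraadjusted over~$\cO(U)$.
 For $V\subset U$, a $V$-standard module is $U$-standard,
by~\eqref{j-transitive} and Lemma~\ref{cta-lemma}(b).
 A CDG-module is \emph{standard} if its underlying graded module is
a finite direct sum of $U$-standard graded modules for various $U\in\bU$.
 The differential need not respect this decomposition, so standard
CDG-modules are closed under shifts and cones.

\begin{cor} \label{standard-cor}
\textup{(a)} The functors\/ $\Phi$ and\/ $\Psi$ are mutually inverse
equivalences between the DG-categories of standard objects in
$\cC\Lcth_\bW$ and in $\cC\Qcoh$. \par
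\textup{(b)} For a fixed $U$, they preserve the acyclicity of complexes
of\/ $U$-standard modules.
\end{cor}

\begin{proof}
 Part~(a) follows from Lemma~\ref{affine-lemma}, as the invertibility of
the unit and the counit can be checked on the underlying graded modules.
 In~(b), full faithfulness shows that such a complex is the direct image
of the complex $N$ of its sections or cosections over~$U$.
 Each of $j_{U*}N$ and $j_{U!}N$ is acyclic if and only if $N$ is exact,
by flatness and by Lemma~\ref{cta-lemma}(a).
\end{proof}

\subsection{Exact \v Cech (co)resolutions}
 For the rest of this section, $\cC$ is $\cO$ or~$\cA$.
 The next lemma is about ungraded modules.

\begin{lem} \label{cech-lemma}
 For\/ $\bW$-locally contraherent $\cC$-modules\/ $\gP$ and
quasi-coherent $\cC$-modules $\M$, there are functorial exact sequences
\begin{gather*}
 0\rarrow L_{n-1}\gP\rarrow\dotsb\rarrow L_0\gP\rarrow\gP\rarrow0, \\
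 0\rarrow\M\rarrow J^0\M\rarrow\dotsb\rarrow J^n\M\rarrow0
\end{gather*}
with the following properties. \par
\textup{(a)} Each of $L_k$ and $J^k$ is a finite direct sum of additive
functors, every one of which preserves the acyclicity of complexes and
takes values in $V$-standard modules for a fixed\/ $V\in\bU$. \par
\textup{(b)} For every $U\in\bU$, the functors $L_k$ and $J^k$ take
$U$-standard modules to $U$-standard modules.
\end{lem}

\begin{proof}
 Cover $X$ by $U_1,\dotsc,U_n\in\bU$.
 For a nonempty set of indices $I$, put $U_I=\bigcap_{i\in I}U_i$ and
write $j_I$ for~$j_{U_I}$.

 Let $L_k\gP=\bigoplus_{|I|=k+1}j_{I!}\gP[U_I]$.
 By~(i), the summand indexed by $I$ has the cosections
$\gP[U_I\cap V]=\Hom_{\cO(V)}(\cO(U_I\cap V),\gP[V])$ over~$V$.
 With the \v Cech differential, these modules form a resolution of $\gP$
by Lemma~\ref{cta-lemma}(d).

 For a sheaf $\M$, embed $M_I=\M(U_I)$ into its double character module:
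$$
 0\rarrow M_I\rarrow M_I^{++}\rarrow M_I^{++}/M_I\rarrow0.
$$
 All three terms are $\cC(U_I)$-modules, and they are exact functors
of~$\M$.
 The last two are contraadjusted by Lemma~\ref{cta-lemma}(a,c).
 For $I\subset I'$, the restriction $M_I\rarrow M_{I'}$ induces
a morphism of these sequences.
 Applying $j_{I*}$ and using~\eqref{j-transitive}, we obtain a short exact
sequence of three finite complexes of \v Cech type.
 The first one is the \v Cech coresolution of~$\M$.
 So the total complex of the other two is a coresolution of $\M$ as well,
with the terms
$$
 J^k\M=\bigoplus_{|I|=k+1}j_{I*}(M_I^{++})\ \oplus\
 \bigoplus_{|I|=k}j_{I*}(M_I^{++}/M_I).
$$

 Property~(a) holds by construction and Lemma~\ref{cta-lemma}(a).
 For~(b), let $\gP$ and $\M$ be $U$-standard.
 Then $\gP[U_I]$ and $M_I$ are modules over $\cC(U\cap U_I)$.
 By Lemma~\ref{cta-lemma}(a--c), the modules $\gP[U_I]$, \ $M_I^{++}$,
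and $M_I^{++}/M_I$ are contraadjusted over $\cO(U\cap U_I)$.
 By~\eqref{j-transitive}, their direct images are $(U\cap U_I)$-standard,
and therefore $U$-standard.
\end{proof}

 Applying the lemma to every term of a complex and totalizing, we get
weak equivalences
\begin{equation} \label{standard-resolutions}
 \Tot L\gP\rarrow\gP, \qquad \M\rarrow\Tot J\M,
\end{equation}
in which the complexes $\Tot L\gP$ and $\Tot J\M$ are standard.

\begin{thm} \label{naive-theorem}
 Let $X$ be quasi-compact and semi-separated, and let $\cC$ be $\cO$
or~$\cA$. \par
\textup{(a)} A standard complex of cosheaves\/ $\gP$ is acyclic if and
only if\/ $\Phi\gP$ is acyclic. \par
\textup{(b)} The derived functors\/ $\boR\Psi$ and\/ $\boL\Phi$ exist,
are computed on standard complexes, and are mutually inverse
equivalences between\/ $\sD(\cC\Qcoh)$ and\/ $\sD(\cC\Lcth_\bW)$.
\end{thm}

\begin{proof}
 (a) Each term of $\gP$ is a finite direct sum of $U$-standard modules.
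 By Lemma~\ref{cech-lemma}(b) and Corollary~\ref{standard-cor}(b),
applied to each summand, the sequence of complexes
$$
 0\rarrow\Phi L_{n-1}\gP\rarrow\dotsb\rarrow\Phi L_0\gP
 \rarrow\Phi\gP\rarrow0
$$
is exact.
 If $\gP$ is acyclic, then so is every $\Phi L_k\gP$, by
Lemma~\ref{cech-lemma}(a) and Corollary~\ref{standard-cor}(b).
 Hence $\Phi\gP$ is acyclic.
 Conversely, if $\M=\Phi\gP$ is acyclic, the same argument with
the sequence
$0\rarrow\Psi\M\rarrow\Psi J^0\M\rarrow\dotsb\rarrow\Psi J^n\M\rarrow0$
shows that $\Psi\M\simeq\gP$ is acyclic.

 (b) By~(a) and~\eqref{standard-resolutions}, the standard complexes
satisfy the conditions of Section~\ref{derived-subsecn} on both sides.
 It remains to use Corollary~\ref{standard-cor}(a).
\end{proof}

\Section{$\cD$-$\Omega$ Duality} \label{duality-secn}

 In this section the scheme $X$ is arbitrary.

\subsection{Tensor product and $\Cohom$}
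 Let each of $\cC$ and $\cC'$ be one of $\cO$, $\cA$, and~$\cB$.
 A \emph{CDG-bimodule} $\cY$ over $\cC$ and $\cC'$ is a family of
CDG-bimodules $\cY(U)$ with transitive closed restriction maps, such that
\eqref{qcoh-formula} holds with $\cY$ in place of~$\cA$.
 We call it \emph{biprojective} if every $\cY(U)$ is projective as
a graded left module and as a graded right module.
 Put
\begin{align*}
 (\cY\ot_{\cC'}\M)(U)&=\cY(U)\ot_{\cC'(U)}\M(U), \\
 \Cohom_\cC(\cY,\gP)[U]&=\Hom_{\cC(U)}(\cY(U),\gP[U]).
\end{align*}

\begin{lem} \label{cohom-lemma}
 For a biprojective $\cY$, these rules define DG-functors
$\cC'\Qcoh\rarrow\cC\Qcoh$ and $\cC\Lcth_\bW\rarrow\cC'\Lcth_\bW$.
 They preserve short exact sequences in either argument.
 The tensor product preserves direct sums in either argument, while\/
$\Cohom$ takes direct sums in the first argument and products in
the second one to products.
\end{lem}

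\begin{proof}
 Only (i) and~(ii) for $\Cohom$ need comment.
 Let $V\subset U$, and put $S=\cO(V)$ and $C=\cC(U)$.
 We have $\cY(U)\ot_RS=\cY(V)=\cC(V)\ot_C\cY(U)$.
 Condition~(i) follows from
$$
 \Hom_R(S,\Hom_C(\cY(U),\gP[U]))=\Hom_C(\cY(V),\gP[U])
 =\Hom_{\cC(V)}(\cY(V),\gP[V]).
$$
 The $C$-module $\cY(V)$ is a direct summand of a direct sum of shifts of
$\cC(V)=C\ot_RS$.
 As $S$ is flat, $\Ext^1_C(C\ot_RS,\gP[U])=\Ext^1_R(S,\gP[U])=0$.
 So Lemma~\ref{ext-lemma} gives~(ii).
\end{proof}

\subsection{Koszul duality functors}
 Over $U\in\bU$, let $\sum_i\xi^i\ot e_i\in\g^\vee\ot_R\g$ be
the canonical element.
 The \emph{Chevalley--Eilenberg bimodule}~\cite[Section~9.9]{Pdomc} is
the CDG-bimodule $\cK$ over $\cB$ and $\cA$ given by
\begin{equation} \label{K-differential}
 K=B\ot_RA, \qquad
 d_\sigma(b\ot a)=db\ot a+\sum\nolimits_i\xi^ib\ot\sigma(e_i)a.
\end{equation}
 Its dual is the CDG-bimodule $\cK^\vee$ over $\cA$ and $\cB$ with
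$K^\vee=\Hom_{A^\rop}(K,A)=A\ot_RB^\vee$.
 Here $B^\vee=\Hom_R(B,R)=\bigwedge\g$, and the right action
$t\longmapsto t\xi$ of $\xi\in B^1$ on $B^\vee$ is the contraction.
 Where $\g$ has rank~$m$, the multiplication pairings
$B^k\ot_RB^{m-k}\rarrow B^m$ are perfect, so $B^\vee$ is a shift of
the projective $B$-module $(B^m)^\vee\ot_RB$.
 Hence $\cK$ and $\cK^\vee$ are biprojective.

 Consider the DG-functors
$$
 \sK=\cK\ot_\cA{-}, \qquad \sF=\cK^\vee\ot_\cB{-}
$$
on sheaves and the DG-functors
$$
 \sK=\Cohom_\cA(\cK^\vee,{-}), \qquad \sG=\Cohom_\cB(\cK,{-})
$$
on cosheaves.
 We use one letter $\sK$ because the right $A$-module $K$ is finitely
generated and projective, so over $U$ both functors take $M$ to
$K\ot_AM=\Hom_A(K^\vee,M)=B\ot_RM$.
 In~\cite{Pdomc}, the two functors $\sK$ and the functor $\sG$ are
denoted by $\cB\ot_\cO{-}$, \ $\Cohom_X(\bigwedge\g,{-})$, and
$\Cohom_X(\cA,{-})$.

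 The functor $\sF$ is left adjoint to $\sK$, and $\sG$ is right adjoint
to~$\sK$.
 To describe the adjunction morphisms, form the biprojective bimodules
$$
 \cT=\cK^\vee\ot_\cB\cK, \qquad \cE=\cK\ot_\cA\cK^\vee;
$$
thus $E=\End_{A^\rop}(K)$.
 Evaluation gives a closed morphism $\cT\rarrow\cA$, and the action of
$\cB$ on $\cK$ gives a closed morphism $\cB\rarrow\cE$.
 By associativity and the Hom-tensor adjunction, the units and counits
are the maps induced by these two:
\begin{align}
 \sF\sK\M&=\cT\ot_\cA\M\rarrow\M, &
 \gP&\rarrow\Cohom_\cA(\cT,\gP)=\sG\sK\gP, \label{A-units} \\
 \N&\rarrow\cE\ot_\cB\N=\sK\sF\N, &
 \sK\sG\gQ&=\Cohom_\cB(\cE,\gQ)\rarrow\gQ. \label{B-units}
\end{align}

\subsection{Two Koszul computations}

\begin{lem} \label{T-lemma}
 Over every $U\in\bU$, the cone of $T\rarrow A$ is contractible as
a complex of left $A$-modules and as a complex of right $A$-modules.
\end{lem}

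\begin{proof}
 The cone is a finite complex of projective modules on either side, so
it suffices to show that it is exact.
 Filter $T=A\ot_R\bigwedge\g\ot_RA$ by placing
$A_p\ot\bigwedge^q\g\ot A_r$ in degree $p+q+r$.
 Then $\gr T=\Sym(\g)\ot_R\bigwedge\g\ot_R\Sym(\g)$.
 By~\eqref{K-differential}, the induced differential is
$$
 f\ot t\ot f'\longmapsto(-1)^{|t|}\sum\nolimits_i
 (f\ot t\xi^i\ot e_if'-fe_i\ot t\xi^i\ot f').
$$
 It is $R$-linear, so we may localize and take $(e_i)$ to be a basis.
 Then $\gr T$ is, up to signs, the Koszul complex of the regular sequence
$(1\ot e_i-e_i\ot1)$ in the polynomial ring $\Sym(\g)\ot_R\Sym(\g)$.
 So it resolves $\Sym(\g)=\gr A$.
 The filtrations are exhaustive and bounded below, and the assertion
follows.
\end{proof}

\begin{lem} \label{E-lemma}
 The map $\cB\rarrow\cE$ is injective, and $\cE$ is the union of a chain
of CDG-subbimodules $\cB=\cZ_0\subset\cZ_1\subset\dotsb$ such that every
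quotient $\cZ_{n+1}/\cZ_n$ is a biprojective and contractible
CDG-bimodule.
\end{lem}

\begin{proof}
 Fix $U\in\bU$.
 Let $E_n=B\ot_RA_n\ot_RB^\vee\subset E$ consist of the endomorphisms
that take $B\ot1$ into $B\ot_RA_n$, and put $E_{-1}=0$.
 This is an exhaustive ring filtration with
$$
 \gr E=\End_R(B)\ot_R\Sym(\g), \qquad B\subset E_0=\End_R(B).
$$
 The operator~\eqref{K-differential} is itself an element of $E_1$, with
the symbol $\sum_i\xi^i\ot e_i$.
 The differential of $E$ is the commutator $D=[d_\sigma,{-}]$.
 So $D$ takes $E_n$ into $E_{n+1}$ and induces $B$-bimodule maps of
degree~$1$
$$
 \partial=\sum\nolimits_i[\xi^i,{-}]\ot e_i\colon\
 \gr_nE\rarrow\gr_{n+1}E.
$$
 The operator $D^2=[h_\sigma,{-}]$ preserves each~$E_n$.
 So does the operator $[\xi,{-}]$ by which $D$ changes when $\sigma$ is
replaced by $\sigma+\xi$.

 The contractions $i_v$ with $v\in\g$ define an algebra map
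$\bigwedge\g\rarrow\End_R(B)$, and the two multiplication maps
$$ \textstyle
 B\ot_R\bigwedge\g\rarrow\End_R(B)\larrow\bigwedge\g\ot_RB
$$
are bijective.
 Indeed, localization and tensor products reduce this to the case when
$\g$ is free of rank one, where $\End_R(B)$ is the algebra of $2\times2$
matrices and $\xi^1$ and $i_{e_1}$ are the off-diagonal matrix units.
 For $\xi\in B^1$, the odd derivation $[\xi,{-}]$ vanishes on $B$ and
takes $i_v$ to~$\xi(v)$.
 Hence $(\gr E,\partial)$, as a complex of left $B$-modules or as
a complex of right $B$-modules, is the tensor product of $B$ with
the Koszul complex $\bigwedge\g\ot_R\Sym(\g)$.
 The latter is the direct sum of $R$ and of finite exact complexes of
finitely generated projective $R$-modules.
 Thus the sequence
\begin{equation} \label{gr-E-sequence}
 0\rarrow B\rarrow\gr_0E\overset\partial\rarrow\gr_1E
 \overset\partial\rarrow\gr_2E\rarrow\dotsb
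\end{equation}
is exact, and its bimodule of cocycles $Y_n\subset\gr_nE$ is, on either
side, the tensor product of $B$ with a finitely generated projective
graded $R$-module.

 Put $Z_n=\{x\in E_n\mid Dx\in E_n\}$, which is the preimage of $Y_n$
in~$E_n$.
 This subbimodule does not depend on $\sigma$, and it is $D$-stable since
$D^2$ preserves~$E_n$.
 We have $Z_0=B$ and $Z_n\subset E_n\subset Z_{n+1}$.
 The exactness of~\eqref{gr-E-sequence} says that $D$ induces a bimodule
isomorphism of degree~$1$
$$
 \bar\partial\colon E_n/Z_n\rarrow Z_{n+1}/E_n=Y_{n+1}.
$$
 So $Z_{n+1}/Z_n$ is an extension of $Y_{n+1}$ by a shift of $Y_{n+1}$,
and is projective on both sides.
 Let $s$ be the bimodule map of degree~$-1$
$$
 Z_{n+1}/Z_n\rarrow Z_{n+1}/E_n\xrightarrow{\ \bar\partial^{-1}}
 E_n/Z_n\subset Z_{n+1}/Z_n.
$$
 For $x\in E_n/Z_n$ we have $sx=0$, \ $sDx=x$, and $sD^2x=0$.
 Hence $Ds+sD$ fixes both $x$ and~$Dx$.
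 Since $Z_{n+1}=E_n+DE_n$, the map $s$ is a contracting homotopy.

 Finally, $Z_n$ and $s$ are compatible with restriction to $V\subset U$,
as they involve no choices.
 The bimodules $E_n$ and $\gr_{n+1}E$ satisfy~\eqref{qcoh-formula}.
 By flatness, so does the kernel $Z_n$ of the bimodule map
$E_n\rarrow\gr_{n+1}E$ induced by~$D$.
\end{proof}

\subsection{Duality on both sides}

\begin{thm} \label{duality-theorem}
 For any scheme $X$ and any twisted Lie algebroid with\/ $\g$ finite
locally free of bounded rank, the functors above induce mutually inverse
triangulated equivalences
\begin{align*}
 \sK\colon\sD(\cA\Qcoh)&\simeq\sD^\co_{X\red}(\cB\Qcoh)\,:\!\sF, \\
 \sK\colon\sD(\cA\Lcth_\bW)&\simeq
 \sD^\ctr_{X\red}(\cB\Lcth_\bW)\,:\!\sG.
\end{align*}
\end{thm}

\begin{proof}
 \emph{The functors\/ $\sK$ take acyclic complexes to null objects.}
 The CDG-module $\sK\M$ has a finite filtration by the CDG-submodules
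$\cB^{\ge k}\ot_\cO\M$.
 The successive quotients are the trivial CDG-modules
$\cB^k\ot_\cO\M$, which are acyclic if $\M$ is.
 The same filtration works for a cosheaf~$\gP$.
 Its terms satisfy (i) and~(ii), being direct summands of $\sK\gP$ as
graded cosheaves of $\cO$-modules.

 \emph{The functors\/ $\sF$ and\/ $\sG$ take null objects to acyclic
complexes.}
 For coacyclic and contraacyclic objects this follows from
Lemma~\ref{cohom-lemma}.
 For trivial $\N$ and $\gQ$, we have
$$
 (\sF\N)(U)=(K^\vee\ot_BR)\ot_R\N(U), \qquad
 (\sG\gQ)[U]=\Hom_R(R\ot_BK,\gQ[U]).
$$
 Both $K^\vee\ot_BR$ and $R\ot_BK$ are finite complexes of projective
$R$-modules, so acyclicity is preserved.

 \emph{The maps~\eqref{A-units} are weak equivalences} by
Lemma~\ref{T-lemma}.

 \emph{The maps~\eqref{B-units} are weak equivalences.}
 Fix $\N$ and~$\gQ$.
 Call a biprojective CDG-bimodule $\cY$ over $\cB$ \emph{negligible} if
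$\cY\ot_\cB\N$ is coacyclic and $\Cohom_\cB(\cY,\gQ)$ is contraacyclic.
 Contractible biprojective bimodules are negligible.
 By Lemma~\ref{cohom-lemma}, negligible bimodules are closed under direct
sums and have the two-out-of-three property in short exact sequences of
biprojective bimodules.
 By Lemma~\ref{E-lemma} and induction, all $\cZ_n/\cB$ are negligible.
 The filtration of $\cE/\cB$ by these subbimodules has projective
quotients on either side, so $\cE/\cB$ is biprojective.
 It is negligible in view of the telescope sequence
$$
 0\rarrow\bigoplus\nolimits_n\cZ_n/\cB\rarrow
 \bigoplus\nolimits_n\cZ_n/\cB\rarrow\cE/\cB\rarrow0.
$$
 It remains to apply ${-}\ot_\cB\N$ and $\Cohom_\cB({-},\gQ)$ to
the exact sequence $0\rarrow\cB\rarrow\cE\rarrow\cE/\cB\rarrow0$.
\end{proof}

\Section{Quadrality Diagram} \label{quadrality-secn}

 We assume again that $X$ is quasi-compact and semi-separated.

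\subsection{Adjusted CDG-modules}
 Let $\sS^\co$ be the full subcategory of the homotopy category of
$\cB\Qcoh$ whose objects are obtained by finitely many shifts, cones, and
closed isomorphisms from the CDG-modules $\sK\M$, where $\M$ is
a standard complex of $\cA$-modules.
 Define the category of cosheaves $\sS^\ctr$ in the same way.
 These subcategories will compute the derived functors over~$\cB$.

\begin{lem} \label{commutation-lemma}
 There is an isomorphism of DG-functors\/ $\Phi\sK\simeq\sK\Phi$ on
$\cA\Lcth_\bW$.
 The functors\/ $\Phi$ and\/ $\Psi$ are mutually inverse equivalences
between\/ $\sS^\ctr$ and\/~$\sS^\co$.
\end{lem}

\begin{proof}
 For a complex $N$ of modules over $A=\cA(U)$, we have
$$
 \sK j_{U*}N\simeq j_{U*}(K\ot_AN), \qquad
 \sK j_{U!}N\simeq j_{U!}(K\ot_AN).
$$
 Indeed, by~\eqref{qcoh-formula} for $\cK$ and $\cK^\vee$, both sides of
the first isomorphism have the sections $\cK(U\cap V)\ot_AN$ over $V$,
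and both sides of the second one have the cosections
$\Hom_A(\cK^\vee(U\cap V),N)$.
 These identifications are natural in $N$ and compatible
with~\eqref{j-transitive}.
 Put $N=\gP[U]$ in the first one and pass to the colimit over~$U$.
 This gives $\sK\Phi\gP\simeq\Phi\sK\gP$.

 If $N$ is contraadjusted, then so is $K\ot_AN=B\ot_RN$.
 So the second isomorphism shows that $\sK$ takes standard cosheaves to
standard cosheaves, and all objects of $\sS^\ctr$ are standard.
 By Corollary~\ref{standard-cor}(a) for $\cA$ and the first assertion,
$\Phi$ matches the generators of $\sS^\ctr$ with those of~$\sS^\co$.
 Now use Corollary~\ref{standard-cor}(a) for~$\cB$.
\end{proof}

 For a CDG-module $N$ over $B$, the \emph{reduction}
$\overline N=N/B^{>0}N$ is a complex of $R$-modules.
 We apply this DG-functor to sheaves and cosheaves over each $U$
separately.
 Note that $\overline{\sK\M}=\M$ and $\overline{\sK\gP}=\gP$ as
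complexes over~$\cO$.
 Hence, for every $\gQ\in\sS^\ctr$, the reduction $\overline\gQ$ is
a standard complex of cosheaves of $\cO$-modules.

\begin{lem} \label{reduction-lemma}
 An object of\/ $\sS^\co$ or\/ $\sS^\ctr$ is null if and only if its
reduction is acyclic.
\end{lem}

\begin{proof}
 By Theorem~\ref{duality-theorem}, a sheaf $\N$ is null if and only if
$\sF\N$ is acyclic, and a cosheaf $\gQ$ is null if and only if $\sG\gQ$
is acyclic.
 Reducing the maps~\eqref{B-units}, we get natural morphisms of complexes
$$
 \overline\N\rarrow\sF\N, \qquad \sG\gQ\rarrow\overline\gQ.
$$
 For $\N=\sK\M$ and $\gQ=\sK\gP$, the triangle identities say that they
are one-sided inverses of the maps~\eqref{A-units}.
 So they are quasi-isomorphisms in this case.
 DG-functors commute with shifts and cones, so they are
quasi-isomorphisms for all $\N\in\sS^\co$ and $\gQ\in\sS^\ctr$.
\end{proof}

\subsection{Main theorem}

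\begin{thm}[Positselski] \label{main-theorem}
 Let $(\g,\widetilde\g)$ be a twisted Lie algebroid on a quasi-compact
semi-separated scheme $X$, with\/ $\g$ finite locally free, and let\/
$\bW$ be any open covering of~$X$.
 Then all the derived functors in the diagram
$$
 \xymatrix@C=7em@R=4em{
  \sD(\cA\Qcoh) \ar[r]^-{\cB\ot_\cO{-}}
  \ar@<3pt>[d]^{\boR\fHom_\cA(\cA,{-})}
  & \sD^\co_{X\red}(\cB\Qcoh)
  \ar@<3pt>[d]^{\boR\fHom_\cB(\cB,{-})} \\
  \sD(\cA\Lcth_\bW)
  \ar@<3pt>[r]^-{\Cohom_X(\bigwedge\g,{-})}
  \ar@<3pt>[u]^{\cA\ocn_\cA^\boL{-}}
  & \sD^\ctr_{X\red}(\cB\Lcth_\bW)
  \ar@<3pt>[l]^-{\Cohom_X(\cA,{-})}
  \ar@<3pt>[u]^{\cB\ocn_\cB^\boL{-}}
 }
$$
exist.
 Every arrow is a triangulated equivalence, opposite arrows are mutually
inverse, and the square commutes up to a natural isomorphism.
\end{thm}

\begin{proof}
 The rank of $\g$ is bounded since $X$ is quasi-compact.
 So the rows are given by Theorem~\ref{duality-theorem}.
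 The left column is given by Theorem~\ref{naive-theorem}.

 For any sheaf $\N$ and cosheaf $\gQ$ over $\cB$,
Theorem~\ref{duality-theorem} and~\eqref{standard-resolutions} provide
weak equivalences
$$
 \N\rarrow\sK\sF\N\rarrow\sK(\Tot J\sF\N), \qquad
 \sK(\Tot L\sG\gQ)\rarrow\sK\sG\gQ\rarrow\gQ,
$$
the first ending in $\sS^\co$ and the second starting in~$\sS^\ctr$.

 Let $\gQ\in\sS^\ctr$.
 The reduction commutes with the functors $j_{U*}$ and with colimits.
 So $\overline{\Phi\gQ}=\Phi\overline\gQ$, where $\Phi$ on the right is
taken over~$\cO$.
 The complex $\overline\gQ$ is standard, so by
Theorem~\ref{naive-theorem}(a) it is acyclic if and only if
$\Phi\overline\gQ$ is.
 By Lemma~\ref{reduction-lemma}, this means that $\gQ$ is null if and
only if $\Phi\gQ$ is null.

 Thus the equivalence $\sS^\ctr\simeq\sS^\co$ of
Lemma~\ref{commutation-lemma} identifies the null objects.
 By Section~\ref{derived-subsecn}, the functors $\boL\Phi$ and $\boR\Psi$
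over $\cB$ exist, are computed on $\sS^\ctr$ and $\sS^\co$, and are
mutually inverse.
 This gives the right column.

 Finally, for a standard complex of cosheaves $\gP$ over $\cA$ we have
$\sK\gP\in\sS^\ctr$, and hence natural isomorphisms
$$
 \boL\Phi(\sK\gP)=\Phi\sK\gP\simeq\sK\Phi\gP=\sK\,\boL\Phi(\gP).
$$
 The category $\sD(\cA\Lcth_\bW)$ is equivalent to a localization of
the homotopy category of standard complexes, so the square commutes.
\end{proof}

\begin{rem}
 The vertical functors are the same as in~\cite[Sections~5.10
and~12.3]{Pdomc}.
 There they are obtained by applying $\Psi$ to $X$-contraadjusted sheaves
and $\Phi$ to antilocal cosheaves, which in the right column must also be
thick.
 Standard sheaves are $X$-contraadjusted and standard cosheaves are
antilocal, as one sees from the definitions of these properties
and~\eqref{j-adjunctions}.
 The objects of $\sS^\co$ and $\sS^\ctr$ are thick because their
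underlying graded $\cB$-modules are induced from~$\cO$.
 So our resolutions are among those allowed in~\cite{Pdomc}.
\end{rem}

\subsection{Locally cotorsion version}
 A module $P$ over a ring is \emph{cotorsion} if $\Ext^1(S,P)=0$ for all
flat modules~$S$.
 The superscript $X\dlct$ marks the subcategory of those cosheaves whose
modules of cosections have cotorsion components over the rings~$\cO(U)$.
 The superscript $\cA\dlct$ has the same meaning for the rings~$\cA(U)$.
 The definitions of Section~\ref{derived-subsecn} make sense inside these
subcategories.
 We use three known facts about modules over an arbitrary ring.
\begin{itemize}
\item The cocycles of an exact complex of cotorsion modules are
cotorsion~\cite[Theorem~5.1(2)]{BCE}.
 So acyclicity in the exact categories of locally cotorsion cosheaves is
again just exactness over every~$U$.
\item Every complex has a quasi-isomorphism to a K-injective complex of
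injective modules~\cite{Spa}, \cite[Theorem~2.3.13]{Hov}.
 Here \emph{K-injective} means that all morphisms to it from acyclic
complexes are homotopic to zero.
\item If $\Ext^1({-},P)$ vanishes on the successive quotients of
an exhaustive filtration $0=M_0\subset M_1\subset\dotsb$ of $M$, then it
vanishes on~$M$ \,\cite[Lemma~1]{ET}.
 The same holds for graded modules, as splittings can be extended step
by step.
\end{itemize}

\begin{thm}[Positselski] \label{lct-theorem}
 Let\/ $\star$ be $X\dlct$ or $\cA\dlct$.
 Theorem~\ref{main-theorem} remains true when the categories in
the lower row are replaced by\/ $\sD(\cA\Lcth_\bW^\star)$ and\/
$\sD^\ctr_{X\red}(\cB\Lcth_\bW^{X\dlct})$.
\end{thm}

\begin{proof}
 By Lemma~\ref{ext-lemma}, the functor $\Hom$ from a bimodule that is
flat on the left takes cotorsion modules to cotorsion modules.
 Hence the condition $\cA\dlct$ implies $X\dlct$, the functor $\sK$
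preserves $X\dlct$, and $\sG$ takes $X\dlct$ to $\cA\dlct$.
 Also, $j_{U!}N$ satisfies $\star$ if $N$ is cotorsion over
the corresponding ring.

 The proof of Theorem~\ref{duality-theorem} applies to the new lower row
once we know that $\Cohom_\cB(\cY,{-})$ preserves $X\dlct$ when $\cY$ is
one of $\cZ_{n+1}/\cZ_n$, \ $\cZ_n/\cB$, \ $\bigoplus_n\cZ_n/\cB$, and
$\cE/\cB$.
 Let $\gQ$ satisfy $X\dlct$ and let $S$ be a flat $R$-module.
 By the proof of Lemma~\ref{E-lemma}, the $B$-module $\cY(U)\ot_RS$ has
a finite or countable filtration whose quotients are shifts of
the modules $Y_k\ot_RS$.
 These have the form $B\ot_RS'$ with $S'$ flat over $R$, and
$\Ext^1_B(B\ot_RS',\gQ[U])=\Ext^1_R(S',\gQ[U])=0$.
 So $\Ext^1_B(\cY(U)\ot_RS,\gQ[U])=0$, and Lemma~\ref{ext-lemma} gives
the claim.

 For the columns, keep only those standard complexes over $\cA$ that are
built from cotorsion modules $N$ over $\cO(U)$ or $\cA(U)$, according
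to~$\star$.
 The functors $\Phi$ and $\Psi$ match these complexes.
 The proofs of Theorems~\ref{naive-theorem}(b) and~\ref{main-theorem}
go through unchanged provided there are enough of them.
 For a complex of cosheaves $\gP$ satisfying $\star$, the complex
$\Tot L\gP$ is of this kind.

 For sheaves, consider the complexes obtained by shifts and cones from
the complexes $j_{U*}N$, where $N$ is a K-injective complex of injective
$\cA(U)$-modules.
 They are of the required kind, and they are K-injective
by~\eqref{j-adjunctions}.
 So their homotopy category is a full triangulated subcategory of
$\sD(\cA\Qcoh)$.
 Since $j_{U*}$ is exact, this subcategory contains $j_{U*}N$ for every
complex $N$, up to isomorphism.
 By the \v Cech coresolution, it contains every object.
 By K-injectivity, every complex of sheaves then has a weak equivalence
to one of these complexes.
\end{proof}

\bigskip

\end{document}
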